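\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Existence and nonexistence of critical thresholds]{Existence and nonexistence of critical thresholds in traffic flow models with Arrhenius look-ahead dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when traffic flow models with a finite look-ahead distance have an open set of globally smooth solutions. For the constant potential on a ring road the answer is arithmetic. Uniform flow has a shock-free neighborhood in some Sobolev space if and only if the ratio of the look-ahead distance to the length of the road is Diophantine, and for almost every ratio the critical Sobolev exponent is $3$. For rational ratios, and on the line with positive background density, shocks form from an open and dense set of data, without restriction on size. For the linear potential we prove that a sharp pointwise threshold exists near every global solution. For kernels in $W^{1,1}$, shock formation on a ring road is dense in the $C^1$ norm.
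\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the nonlocal conservation law
\begin{equation}\label{main}
\partial_t u+\partial_xF(u,\bar u)=0,\qquad \bar u=K*u,\qquad u(0,x)=u_0(x),
\end{equation}
with a smooth flux $F$ and a kernel $K\in L^1(\R)\cap BV(\R)$. Such equations describe vehicular traffic \cite{SK,KP}, chemotaxis \cite{DS}, water waves \cite{Wh} and radiating gases \cite{LiuT}.

Call a datum \emph{subcritical} if its solution is $C^1$ for all time, and \emph{supercritical} if the slope blows up in finite time. The critical threshold program of Engelberg, Liu and Tadmor \cite{ELT} looks for the boundary between these two sets. Lee and Liu \cite{LL} asked whether \eqref{main} has such a threshold. For a threshold to separate two regions, the subcritical set must have interior points. We show that this depends in a delicate way on the kernel.

Our main example is the model of Sopasakis and Katsoulakis \cite{SK},
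\begin{equation}\label{traffic}
\partial_tu+\partial_x\big(f(u)e^{-\bar u}\big)=0,\qquad f(u)=u(1-u),
\end{equation}
where $u$ is the density of cars. It was derived with the constant potential
\begin{equation}\label{const}
\bar u(t,x)=\frac1\gamma\int_0^\gamma u(t,x+y)\,dy,
\end{equation}
in which $\gamma>0$ is the look-ahead distance. Kurganov and Polizzi \cite{KP} proposed the linear potential
\begin{equation}\label{lin}
\bar u(t,x)=\frac2\gamma\int_0^\gamma\Big(1-\frac y\gamma\Big)u(t,x+y)\,dy .
\end{equation}

Sufficient conditions for shock formation in these models were found by D.~Li and T.~Li \cite{LiLi} and by Lee and Liu \cite{LL}, and were recently improved by Chen, Luo and Yin \cite{CLY}. For infinite look-ahead, where $\bar u_x=-u$ and the dynamics along characteristics closes, Lee and Tan \cite{LT} obtained a sharp threshold of the form $u_0'\le\sigma(u_0)$; see also \cite{HT}. They single out the existence of subcritical data for \eqref{const} and \eqref{lin} as an open question.

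Our aim is to decide whether a subcritical region exists at positive mean density for each of the two potentials, and for kernels in $W^{1,1}(\R)$. The road $\Omega$ is either the ring $\T=\R/\Z$ or the line $\R$. For $s\ge2$ we set, respectively,
$$
X^s=\{u_0\in H^s(\T):0<u_0<1\},\qquad X^s=\{u_0\in\rho+H^s(\R):0<u_0<1\},
$$
where $\rho\in(0,1)$ is fixed. Write $\langle y\rangle$ for the distance from $y$ to $\Z$, and let
$$
\mu(\gamma)=\sup\{m:\ \langle q\gamma\rangle<q^{1-m}\text{ for infinitely many integers }q\ge1\}
$$
be the irrationality exponent. With this convention $\mu=\infty$ exactly for rational and Liouville numbers. All other numbers are called Diophantine. One always has $\mu\ge2$, with equality for almost every $\gamma$ and for every algebraic irrational \cite{Kh,Roth}.

\begin{theorem}\label{thm1}
(\textbf{Constant potential, small data}) Consider \eqref{traffic}, \eqref{const} on $\T$. Let $\rho\in(0,1)$ and $s\ge2$.

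(a) If $s>2\mu(\gamma)-1$, there is $\ep>0$ such that every $u_0$ with $\|u_0-\rho\|_{H^s}<\ep$ is subcritical. The solution converges to its mean in $C^1$.

(b) If $s<3$, or if $\mu(\gamma)=\infty$, there are smooth supercritical data arbitrarily close to $\rho$ in $H^s$.

Thus uniform flow has a subcritical neighborhood in some $H^s$ if and only if $\gamma$ is Diophantine. For almost every $\gamma$ it has one when $s>3$ and none when $s<3$.
\end{theorem}

\begin{theorem}\label{thm2}
(\textbf{Constant potential, large data}) Consider \eqref{traffic}, \eqref{const}, either on $\R$ with any $\gamma>0$, or on $\T$ with $\gamma$ rational. For every $s\ge2$ the supercritical data are open and dense in $X^s$.
\end{theorem}

\begin{theorem}\label{thm3}
(\textbf{Linear potential}) Consider \eqref{traffic}, \eqref{lin} on $\T$ or $\R$, with any $\gamma>0$. Let $u_0\in X^2$ be subcritical, let $\rho$ be its mean or its value at infinity, and put
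$$
\sigma_*=\rho(1-\rho)/\gamma .
$$
There is a bounded continuous function $\sigma\ge u_0'$ on $\Omega$ with the following property. For all $\ep,\ell>0$ there is $\delta>0$ such that a datum $w_0\in X^2$ with $\|w_0-u_0\|_\infty<\delta$ and $w_0'\ge-\ell$ is
\begin{itemize}
\item subcritical if $w_0'(x)\le\sigma(x)-\ep$ for all $x$,
\item supercritical if $w_0'(x)\ge\sigma(x)+\ep$ for some $x$.
\end{itemize}
If $u_0\equiv\rho$, then $\sigma\equiv\sigma_*$. In general, one of two cases occurs.

(a) $u_0'<\sigma$ everywhere. Then all data in $X^2$ that are $C^1$-close to $u_0$ are subcritical, and $\|u_x(t)\|_\infty\to0$ as $t\to\infty$.

(b) $u_0'=\sigma$ at some point. Then $u_0$ is a $C^1$-limit of supercritical data, and $\sup_xu_x(t,x)\to\sigma_*$ as $t\to\infty$.
\end{theorem}

We comment on these statements.

\medskip\noindent
i) The slope conditions of \cite{LL,CLY} all require $\sup u_0'>1/(2\gamma)$. For the constant potential, Theorems \ref{thm1} and \ref{thm2} produce shocks from arbitrarily flat data, whatever $\gamma$ is. In particular, no condition $u_0'\le\sigma(u_0)$, with $\sigma$ continuous and positive somewhere in $(0,1)$, can guarantee global regularity.

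\medskip\noindent
ii) By comparing two sufficient conditions, Lee and Liu suggested that the linear potential is better at avoiding congestion. Our results prove this in a strong form. Near uniform flow in $H^2$, the linear potential tolerates slopes up to $\rho(1-\rho)/\gamma$, while no positive slope is safe for the constant potential.

\medskip\noindent
iii) It is known that \eqref{const} does not see $\gamma$-periodic oscillations. Huang and Du \cite{HD} used this to exhibit undamped waves on a ring road for the flux $u(1-\bar u)$, which does not create shocks. Theorem \ref{thm2} says that for \eqref{traffic} no open set of data escapes this resonance.

\medskip\noindent
iv) Some questions are not settled here. We do not treat vacuum at infinity, which is the setting of the threshold results in \cite{LL,LT}. Theorem \ref{thm1} leaves open the range $3\le s\le2\mu(\gamma)-1$, which is a single point for almost every $\gamma$. The function $\sigma$ is the separatrix of a Riccati equation along the solution $u$, and we have a closed formula for it only at uniform flow.

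\medskip
Here are the ideas of the proofs. With \eqref{const}, the nonlocal term acts on each orbit $x+\gamma\Z$ as a drift plus a discrete diffusion. It damps the Fourier mode $k$ at a rate comparable to $\langle k\gamma\rangle^2$. Theorem \ref{thm1}(a) combines an energy and interpolation argument, of the kind used for partially dissipative MHD in \cite{CZZ}, with R\"ussmann's estimate for sums of small divisors \cite{Ru}. For part (b) we place equal bumps of width about $1/N$ at about $N$ consecutive points of an orbit. Diffusion needs a time $N^2$ to detect the ends of this train, so a slope slightly above $N^{-2}$ produces a shock. The $H^s$ norm of the train is about $N^{s-3}$. We justify this picture by a maximum principle for the primitive of $u$; compare the Hamilton--Jacobi approach to the local limit in \cite{KePf}.

For rational $\gamma$, a Harnack inequality along orbits forces every global solution to converge exponentially to its mean. The maximum principle then shows that some arbitrarily small perturbations cannot converge. Theorem \ref{thm3} starts from the fact, also used in \cite{CLY}, that for \eqref{lin} the slope obeys a Riccati equation whose coefficients contain no derivative of $u$.

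The damping in both models comes from the jump of $K$ at the origin. An argument modeled on E.~Hopf's use of the Riccati equation \cite{Ho} shows that kernels in $W^{1,1}(\R)$ have no subcritical region in the $C^1$ norm.

\begin{theorem}\label{thm4}
Consider \eqref{main} on $\T$ with $K\in W^{1,1}(\R)$ and $F_{uu}<0$ on $\R^2$. Let $u$ be a global $H^2$ solution along which $F_{uu}(u,\bar u)\le-c<0$. Then $u_0$ is a $C^1$-limit of supercritical data.
\end{theorem}

The bound on $F_{uu}$ is automatic for \eqref{traffic} with $0<u_0<1$, and for the Whitham-type flux $F=\bar u-u^2/2$.

Section 2 collects the local theory and some a priori bounds. The four theorems are proved in Section 3.

\section{Local theory and a priori bounds}
Since $K'$ is a finite measure, the map $u\mapsto\bar u_x$ is bounded on $L^\infty$ and on every $H^r$. The nonlocal terms in \eqref{main} therefore have order zero, and the energy method for quasilinear hyperbolic equations \cite{Ka,KaPo} gives the following standard result. See \cite{LL,LiLi} for this method applied to \eqref{main}.

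\begin{lemma}\label{local}
Let $s\ge2$ and $u_0-\rho\in H^s(\Omega)$. Then \eqref{main} has a unique maximal solution with $u-\rho\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. If $T^*<\infty$, then $\|u(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$. For $T<T^*$, the solutions with data near $u_0$ exist on $[0,T]$ and depend continuously on the data in $H^s$. The same statements hold backward in time.
\end{lemma}

On $\T$ the mean is conserved, so it is $u_x$ that must become unbounded. The same is true for \eqref{traffic} on $\R$, by the next lemma.

Let $X(t,\alpha)$ be the characteristic defined by $\dot X=F_u(u,\bar u)$ and $X(0,\alpha)=\alpha$. Along it, $u$ and $d=u_x$ satisfy
\begin{equation}\label{char}
\dot u=-F_{\bar u}\bar u_x,\qquad
\dot d=-F_{uu}d^2-2F_{u\bar u}\bar u_xd-F_{\bar u\bar u}\bar u_x^2-F_{\bar u}\bar u_{xx}.
\end{equation}
This is valid for $H^2$ solutions, because the velocity is $C^1$ and the right sides are continuous. For \eqref{traffic} it reads
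\begin{equation}\label{chartr}
\dot u=f(u)e^{-\bar u}\bar u_x,\qquad
\dot d=e^{-\bar u}\big[2d^2+2(1-2u)\bar u_xd+f(u)(\bar u_{xx}-\bar u_x^2)\big].
\end{equation}
For both potentials
\begin{equation}\label{nu}
\bar u_x(x)=\int\big(u(x+y)-u(x)\big)\,d\nu(y),
\end{equation}
where $\nu=\gamma^{-1}\delta_\gamma$ for \eqref{const} and $d\nu=2\gamma^{-2}1_{[0,\gamma]}dy$ for \eqref{lin}. Part (ii) below is essentially contained in \cite{LL}.

\begin{lemma}\label{apriori}
Consider \eqref{traffic} with either potential and $u_0\in X^2$.

(i) The suprema in $x$ of $u$ and of $A_R=\frac1R\int_x^{x+R}u\,dy$, $R>0$, are nonincreasing in time. Their infima are nondecreasing.

(ii) For each $\ell>0$ there is $L=L(\ell,\gamma)\ge1$ such that $u_0'\ge-\ell$ implies $u_x\ge-L$ on $[0,T^*)$. If in addition $u_0$ is subcritical, then $|u_x|\le L$ for all time.

(iii) The supercritical data are open in $X^s$ for every $s\ge2$.
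\end{lemma}

\begin{proof}
(i) By \eqref{chartr}, $0<u<1$. At a spatial maximum of $u$, \eqref{nu} gives $u_t\le0$. At a spatial maximum of $A_R$ we have $u(x+R)=u(x)$ and
$$
\bar u(x+R)-\bar u(x)=R\int\big(A_R(x+y)-A_R(x)\big)\,d\nu(y)\le0 .
$$
Hence $R\,\partial_tA_R=f(u(x))(e^{-\bar u(x)}-e^{-\bar u(x+R)})\le0$ there. The claim follows by considering the maxima of $u-\eta t$ and $A_R-\eta t$ over a time interval and letting $\eta\downarrow0$. On $\R$ we use here that $u\to\rho$ and $u_x\to0$ as $|x|\to\infty$, locally uniformly in $t$. Infima are treated in the same way.

(ii) Let $\kappa$ be the mass of $\nu$, so that $|\bar u_x|\le\kappa$, and let $\ell_1=\ell+2\kappa$. If $u_x$ reached $-\ell_1$ for a first time, then at that point $\bar u_{xx}\ge0$ and
$$
\dot d\ge e^{-\bar u}(2\ell_1^2-2\kappa\ell_1-\kappa^2)>0,
$$
which is impossible. So $u_x>-\ell_1$ and $\bar u_{xx}\ge-\kappa(\ell_1+d)$. If $L\ge\ell_1+1$ is large enough, \eqref{chartr} gives $\dot d\ge d^2/e$ whenever $d\ge L$. A slope that reaches $L$ therefore blows up.

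(iii) If $u_0'\ge-\ell$ and $T^*<\infty$, then $u_x>L(\ell+1,\gamma)$ somewhere before $T^*$. By Lemma \ref{local} this persists for nearby data, which are then supercritical by (ii).
\end{proof}

\begin{lemma}\label{stab}
Let $u,w$ solve \eqref{main} on $[0,T]$ with $|u|,|w|,|u_x|,|w_x|\le\Lambda$. Assume that $\Omega=\T$ or that $K$ has compact support. Then for $t\le T$ and all $x_0$,
$$
|w-u|^3(t,x_0)\le C\int_\R|w_0-u_0|^2e^{-|x-x_0|}\,dx,\qquad C=C(\Lambda,T,F,K).
$$
\end{lemma}

\begin{proof}
The difference $z=w-u$ satisfies
$$
|z_t+F_u(w,\bar w)z_x|\le C(|z|+|K*z|+|K'*z|).
$$
If $K$ has compact support, both convolutions are bounded on $L^2(e^{-|x-x_0|}dx)$. Multiplying by $ze^{-|x-x_0|}$ and integrating by parts, we find that the norm of $z$ in this space grows at most exponentially. On $\T$ we use the equivalent norm of $L^2(\T)$ instead. Finally, $|z(t,x)|\ge|z(t,x_0)|/2$ for $|x-x_0|\le|z(t,x_0)|/(4\Lambda)$, and this radius is at most $1/2$.
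\end{proof}

The last tool is a maximum principle along the orbits $x+\gamma\Z$.

\begin{lemma}\label{comp}
Let $z_n\in C^1([0,T]\times\R)$, $n\in\Z$, be uniformly bounded above and satisfy
$$
\partial_tz_n+c_n\partial_xz_n\le\beta_n(z_{n+1}-z_n).
$$
Assume that $c_n,\beta_n$ are continuous, that $0\le\beta_n\le B$, and that $|c_n-c_*|\le\omega(t)$ for a constant $c_*$ and a continuous function $\omega$. If $z_n(0,x)\le0$ for $|x|\le r$ and all $n$, then $z_n\le0$ for all $n$ in the region
$$
|x-c_*t|\le r-\int_0^t\omega .
$$
\end{lemma}

\begin{proof}
Let $Z(t)$ be the supremum of $\max(z_n,0)$ over all $n$ and over the part of the region up to time $t$. An integral curve of $c_n$, traced backward from a point of the region, stays in the region. Along it $\dot z_n+\beta_nz_n\le BZ$. Hence $Z(t)\le B\int_0^tZ$, and $Z=0$.
\end{proof}

\section{Global regularity and finite time shock formation}
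In the first three subsections $F(u,\bar u)=f(u)e^{-\bar u}$, the potential is \eqref{const}, and
$$
c_*=(1-2\rho)e^{-\rho},\qquad \beta_*=f(\rho)e^{-\rho}/\gamma .
$$

\subsection{Proof of Theorem \ref{thm1}(a)}
The constants below are locally uniform in $\rho\in(0,1)$, so we may assume that $\rho$ is the mean of $u_0$. Put $v=u-\rho$ and $Dv(x)=v(x+\gamma)-v(x)$, and write $\|\cdot\|_r$ for the $H^r$ norm. Since $s>2\mu(\gamma)-1$, we can choose $\tau$ and $r$ with
$$
\tau>\mu(\gamma)-1\ge1,\qquad 1+\tau<r<s-\tau .
$$
Then $\langle k\gamma\rangle\ge c|k|^{-\tau}$ for $k\ne0$.

\emph{Step 1: small divisors.} We claim that for $v$ of mean zero
\begin{equation}\label{div}
\|v\|_{r-\tau}+\|v_x\|_\infty\le C\|Dv\|_r .
\end{equation}
The bound on the first term follows from $|\widehat{Dv}(k)|\ge4\langle k\gamma\rangle|\hat v(k)|$. For the second we argue as in \cite{Ru}. The points $k\gamma\in\T$ with $|k|\le N$ include $0$ and are $c(2N)^{-\tau}$-separated. Therefore
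$$
\sum_{0<|k|\le N}\langle k\gamma\rangle^{-2}\le CN^{2\tau}\sum_{j\ge1}j^{-2}.
$$
Summing over dyadic $N$ and using $r>1+\tau$, we get $\sum_{k\ne0}|k|^{2-2r}\langle k\gamma\rangle^{-2}<\infty$. The Cauchy--Schwarz inequality now gives $\sum|k||\hat v(k)|\le C\|Dv\|_r$.

\emph{Step 2: energy.} The equation can be written as
$$
v_t+(c_*+a)v_x=(\beta_*+b)Dv,\qquad a=F_u(u,\bar u)-c_*,\quad b=\gamma^{-1}F(u,\bar u)-\beta_* .
$$
Let $p\in\{r,s\}$. Since $0<u<1$, Moser's inequality gives $\|a\|_p+\|b\|_p\le C\|v\|_p$. Since $v$ has mean zero, $\|a_x\|_\infty+\|b\|_\infty+\|Dv\|_\infty\le C\|v_x\|_\infty$. The commutator and product estimates of \cite{KaPo} yield
$$
\big\|[(1-\partial_x^2)^{p/2},a]v_x\big\|_{0}+\|bDv\|_p\le C\|v_x\|_\infty\|v\|_p .
$$
Translation is an isometry, so $(Dv,v)_{H^p}=-\frac12\|Dv\|_p^2$. Thus
\begin{equation}\label{energy}
\frac d{dt}\|v\|_p^2+\beta_*\|Dv\|_p^2\le C_0\|v_x\|_\infty\|v\|_p^2 .
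\end{equation}
For $p=s$ this holds in integrated form, after the usual mollification.

\emph{Step 3: decay.} Let $A(t)=\int_0^t\|v_x\|_\infty$, and let $[0,T)$ be the largest subinterval of $[0,T^*)$ on which $A<1$. On this interval $\|v\|_s\le C\ep$ by \eqref{energy}. Put $m=(s-r)/\tau>1$. Interpolation and \eqref{div} give
$$
\|v\|_r^{1+1/m}\le\|v\|_{r-\tau}\|v\|_s^{1/m}\le C\ep^{1/m}\|Dv\|_r .
$$
Hence $Y=\ep^{-2}e^{-C_0A}\|v\|_r^2$ satisfies $Y(0)\le1$ and
$$
Y'\le-c\,\ep^{-2}\|Dv\|_r^2\le-c'Y^{1+1/m}.
$$
It follows that $Y\le C(1+t)^{-m}$. Using \eqref{div} again, we obtain
$$
\int_t^T\|v_x\|_\infty^2\le C\int_t^T\|Dv\|_r^2\le C\ep^2(1+t)^{-m}.
$$
The Cauchy--Schwarz inequality on the intervals $2^j\le1+t\le2^{j+1}$ gives
$$
A(t)\le C\ep\sum_{j\ge0}2^{j(1-m)/2}\le C'\ep\qquad(t<T).
$$
For small $\ep$ this is less than $1/2$, so $T=T^*$. The $H^s$ bound then gives $T^*=\infty$. Finally $\|v\|_{C^1}\le C\|v\|_r\to0$. \qed

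\subsection{Proof of Theorem \ref{thm1}(b)}
We compare $u$ with a breaking solution of the local equation. Take an even cutoff $\zeta\in C_c^\infty(-1,1)$, nonincreasing in $|x|$ and equal to $1$ on $[-\frac14,\frac14]$. Define $\chi\in C_c^\infty(-1,1)$ by $\chi'=x\zeta$. Then
$$
|\chi|\le\tfrac12,\qquad|\chi'|\le1,\qquad\chi''\le1,\qquad\chi'(x)=x\ \text{ for }|x|\le\tfrac14 .
$$
For $0<h\le1$ and small $\delta>0$, set $\psi_0(x)=\delta h^2\chi(x/h)$. All data in this subsection have slope at least $-1$, and we let $L=L(1,\gamma)$ be as in Lemma \ref{apriori}.

Let $v$ solve $v_t+F(v,\rho)_x=0$ on $\R$ with $v(0)=\rho+\psi_0'$. Its characteristics are the lines $x=\alpha+c_*t-2e^{-\rho}\psi_0'(\alpha)t$. So $v$ is smooth for $t<e^\rho/(2\delta)$, and $|v-\rho|\le\delta h$. At the time
$$
t_1=\Big(1-\frac\delta{2L}\Big)\frac{e^\rho}{2\delta}
$$
we have $v_x=2L$ on the interval $I=\{|x-c_*t_1|\le\delta h/(8L)\}$. Define
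$$
\psi=\psi_0-\int_0^t\big(F(v,\rho)-F(\rho,\rho)\big)\,dt',
$$
so that $\psi_x=v-\rho$. Taking the second difference at the endpoints and the midpoint of $I$, we find
\begin{equation}\label{gap}
\sup_I|\psi(t_1,\cdot)-\Phi|\ge\frac{\delta^2h^2}{256L}\qquad\text{for every }\Phi\in C^2(I)\text{ with }\Phi''\le L .
\end{equation}
Similarly, for a solution of \eqref{traffic} with $u_0=\rho+\varphi_0'$ we define
\begin{equation}\label{prim}
\varphi=\varphi_0-\int_0^t\big(F(u,\bar u)-F(\rho,\rho)\big)\,dt' .
\end{equation}
Then $\varphi_x=u-\rho$ and $\varphi(t,x+\gamma)-\varphi(t,x)=\gamma(\bar u-\rho)$. If $u_0$ is subcritical, then $\varphi_{xx}\le L$.

\begin{lemma}\label{train}
Let $\Omega=\T$ or $\R$. There is $N_0=N_0(\rho,\gamma)$ such that the following holds for $N\ge N_0$, $\delta=(3N^{-1}\log N)^2$ and $0<h\le1$. Suppose that the points $n\gamma$, $|n|\le N$, are at mutual distance at least $6h$ in $\Omega$. Let
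$$
\varphi_0(x)=\sum_{|n|\le N}\psi_0(x-n\gamma),
$$
periodized if $\Omega=\T$. Then $u_0=\rho+\varphi_0'$ is supercritical, and
\begin{equation}\label{norm}
\|u_0-\rho\|_{H^s}\le C_s\,\delta h^{1-s}(Nh)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bumps have disjoint supports. This gives \eqref{norm} for integer $s$, and interpolation gives the general case.

Suppose that $u_0$ is subcritical, and set $z_n(t,x)=\varphi(t,x+n\gamma)-\psi(t,x)$ for $0\le t\le t_1$. These functions are uniformly bounded and satisfy
$$
\partial_tz_n+c_n\partial_xz_n=\beta_n(z_{n+1}-z_n).
$$
Here $c_n$ and $\beta_n$ are the averages of $F_u$ and $-F_{\bar u}/\gamma$ over the segment from $(v(t,x),\rho)$ to $(u,\bar u)(t,x+n\gamma)$. By Lemma \ref{apriori}(i), both coordinates on this segment are within $\delta h$ of $\rho$. Hence
$$
|c_n-c_*|\le3\delta h,\qquad|\beta_n-\beta_*|\le C\delta,\qquad\beta_n\ge0 .
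$$
Initially $|z_n|\le\delta h^2$ everywhere, and $z_n=0$ for $|x|\le5h$ and $|n|\le N$.

Let $k=\sqrt\delta$. Then $\beta_n(e^{\pm k}-1)\mp k\beta_*\le C_1\delta$, where $C_1=C_1(\rho,\gamma)$. It follows that
$$
b_n(t)=2\delta h^2e^{C_1\delta t-kN}\cosh\big(k(n+\beta_*t)\big)
$$
satisfies $b_n'\ge\beta_n(b_{n+1}-b_n)$. Also $b_n(0)\ge\delta h^2$ for $|n|>N$. We apply Lemma \ref{comp} to $\pm z_n-b_n$ with $r=5h$ and $\omega=3\delta h$. Since
$$
3\delta ht_1+\frac{\delta h}{8L}\le\Big(\frac{3e}2+\frac18\Big)h<5h,
$$
we obtain $|z_n(t_1,\cdot)|\le b_n(t_1)$ on $I$ for all $n$. Choose $n$ with $|n+\beta_*t_1|\le1$. As $\delta t_1\le e/2$ and $e^{-kN}=N^{-3}$,
$$
\sup_I|\psi(t_1,\cdot)-\varphi(t_1,\cdot+n\gamma)|\le C\delta h^2N^{-3}.
$$
This contradicts \eqref{gap} for large $N$, because $\delta N^3\to\infty$.
\end{proof}

Let $\gamma$ be irrational and $s<3$. If $q$ is the denominator of a continued fraction convergent of $\gamma$, then $\langle n\gamma\rangle>1/(2q)$ for $0<|n|<q$; see \cite{Kh}. For large $q$, Lemma \ref{train} therefore applies with $N=\lfloor(q-1)/2\rfloor$ and $h=1/(12q)$. It gives supercritical data with
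$$
\|u_0-\rho\|_{H^s}\le Cq^{s-3}\log^2q\longrightarrow0 .
$$

Now let $\mu(\gamma)=\infty$, which includes rational $\gamma$, and let $s\ge2$ be arbitrary. There are arbitrarily large $q$ with $|\gamma-p/q|\le q^{-2s-2}$ for some integer $p$. Take $h=1/(2q)$ and $\delta=q^{-s}$, and replace $\psi_0$ by its $1/q$-periodization. This does not affect \eqref{gap}. Put $\varphi_0=\psi_0$ and $u_0=\rho+\varphi_0'$, so that $\|u_0-\rho\|_{H^s}\le C/q$.

The solution is $1/q$-periodic with mean $\rho$. Hence
$$
|\bar u-\rho|=\frac1\gamma\Big|\int_{x+p/q}^{x+\gamma}(u-\rho)\,dy\Big|\le C\delta hq^{-2s-2}.
$$
Suppose that $u_0$ is subcritical. Then $z=\varphi-\psi$ vanishes initially and satisfies $|z_t+cz_x|\le|\bar u-\rho|$ on $[0,t_1]$, with $c$ bounded and continuous. Therefore
$$
|z(t_1,\cdot)|\le Chq^{-2s-2}=2C\delta^2h^2/q .
$$
For large $q$ this contradicts \eqref{gap}. \qed

\subsection{Proof of Theorem \ref{thm2}}
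Openness is Lemma \ref{apriori}(iii), so only density has to be proved.

\emph{The line.} We may assume that $u_0-\rho\in C_c^\infty$. Apply Lemma \ref{train} with $h=\min(1,\gamma/6)$. Since $\delta N^{1/2}\to0$, we obtain $g\in C_c^\infty$ of arbitrarily small $H^s$ norm such that $\rho+g$ is supercritical. Let $w$ be its solution and $T^*$ its life span.

Suppose that $u_0+g(\cdot-j)$ is subcritical for all large integers $j$. Then the solutions $w^j$ with data $u_0(\cdot+j)+g$ are global, and $|w^j_x|\le L$ with $L$ independent of $j$. By Lemma \ref{stab}, $w^j\to w$ pointwise on $[0,T^*)\times\R$. So $|w_x|\le L$ on $[0,T^*)$, a contradiction.

\emph{The ring.} We first show that global regularity forces exponential convergence.

\begin{lemma}\label{harnack}
Let $\gamma=p/q$. Let $u$ be a global solution on $\T$ with mean $\rho$, such that $0<a\le u\le1-a$ and $|u_x|\le L$. Then
$$
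\|u(t)-\rho\|_\infty\le Ce^{-\lambda t},
$$
where $C$ and $\lambda>0$ depend only on $a$, $L$ and $\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}(i) with $R=\gamma$, the function $M(t)=\max_x\bar u$ is nonincreasing. We claim that
\begin{equation}\label{drop}
M(t_0)-\rho\le C\big(M(t_0)-M(t_0+1)\big)\qquad\text{for all }t_0\ge0 .
\end{equation}
It is enough to take $t_0=0$. The function $g=M(0)-\bar u$ satisfies $0\le g\le1$ and $|g_{xx}|\le2L/\gamma$. Consequently $g_x^2\le4Lg/\gamma$, that is,
\begin{equation}\label{sqrt}
|u(t,x+\gamma)-u(t,x)|\le2\sqrt{\gamma Lg(t,x)} .
\end{equation}
Let $X(t)$ be the characteristic that reaches a maximum point of $\bar u$ at time $1$. Denote by $U_n,\bar U_n,g_n$ the values of $u,\bar u,g$ at $(t,X(t)+n\gamma)$. Averaging \eqref{traffic} over an interval of length $\gamma$ gives
\begin{align*}
\gamma g_n'={}&\big[F(U_{n+1},\bar U_{n+1})-F(U_{n+1},\bar U_n)\big]\\
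&+\big[F(U_{n+1},\bar U_n)-F(U_n,\bar U_n)-F_u(U_0,\bar U_0)(U_{n+1}-U_n)\big].
\end{align*}
The first bracket is $g_{n+1}-g_n$ times a factor in $[f(a)/e,\,1/4]$. The second is bounded in absolute value by
$$
C|U_{n+1}-U_n|\Big(\sum_{j=0}^n|U_{j+1}-U_j|+|g_n-g_0|\Big).
$$
By \eqref{sqrt} and $g\le\sqrt g$, this is at most $C\sum_{j=0}^ng_j$ for $0\le n<q$. Thus
\begin{equation}\label{chain}
g_n'\ge c\,g_{n+1}-C\sum_{j=0}^ng_j,\qquad0\le n<q .
\end{equation}
Put $I_n=\int_0^1(1-t)^ng_n\,dt$. Since $g_0'\ge-Cg_0$, we have $I_0\le Cg_0(1)$. Multiplying \eqref{chain} by $(1-t)^{n+1}$ and integrating gives
$$
cI_{n+1}\le(n+1)I_n+C\sum_{j=0}^nI_j .
$$
By induction, $\sum_{n=0}^{q-1}I_n\le Cg_0(1)=C(M(0)-M(1))$. On the other hand,
$$
\sum_{n=0}^{q-1}\bar U_n=\frac1\gamma\int_X^{X+p}u\,dx=q\rho,
$$
so $\sum_{n=0}^{q-1}g_n=q(M(0)-\rho)$. Hence
$$
\sum_{n=0}^{q-1}I_n\ge\int_0^1(1-t)^{q-1}q\,(M(0)-\rho)\,dt=M(0)-\rho .
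$$
This proves \eqref{drop}.

The same argument with $g=\bar u-\min\bar u(0,\cdot)$ applies to the minimum. Therefore $\|\bar u-\rho\|_\infty\le Ce^{-2\lambda t}$ for some $\lambda>0$. Interpolating with the bound on $\bar u_{xx}$, we get $\|\bar u_x\|_\infty\le Ce^{-\lambda t}$.

By \eqref{chartr}, $u(t,X(t,\alpha))$ converges to a limit $u_\infty(\alpha)$, with error at most $Ce^{-\lambda t}$. The speed of this characteristic tends to $(1-2u_\infty(\alpha))e^{-\rho}$. Characteristics on $\T$ do not cross, so all these speeds agree. Thus $u_\infty$ is constant, and conservation of the mean gives $u_\infty=\rho$.
\end{proof}

Suppose now that some open ball $\mathcal B\subset X^s$ consists of subcritical data. After shrinking $\mathcal B$, Lemmas \ref{apriori} and \ref{harnack} apply with the same constants $C,\lambda$ to all its solutions. Let $u$ be one of them, with mean $\rho$, and choose $T$ so that
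$$
\int_T^\infty3Ce^{-\lambda t}\,dt\le\frac1{6q}.
$$
Solve \eqref{traffic} backward from $w(T)=u(T)+\partial_x(\ep\cos2\pi qx)$. By Lemma \ref{local}, for small $\ep>0$ the solution exists down to $t=0$, and $w(0)\in\mathcal B$. So $w$ is global and converges to the same mean $\rho$ at the same rate.

For $t\ge T$ let
$$
\varphi(t,x)=\ep\cos2\pi qx-\int_T^t\big(F(w,\bar w)-F(u,\bar u)\big)\,dt' .
$$
Then $\varphi_x=w-u$. As in Lemma \ref{train},
$$
\varphi_t+c\,\varphi_x=\beta\big(\varphi(t,x+\gamma)-\varphi(t,x)\big),\qquad0\le\beta\le\gamma^{-1},\quad|c-c_*|\le3Ce^{-\lambda t}.
$$
Since $q\gamma$ is an integer, $\varphi(T,x+n\gamma)\ge\ep/2$ for $|x|\le1/(6q)$ and all $n$. Lemma \ref{comp}, applied to $z_n=\ep/2-\varphi(T+t,x+n\gamma)$, gives
$$
\varphi(T+t,c_*t)\ge\ep/2\qquad\text{for all }t\ge0 .
$$
In the same way $\varphi(T+t,c_*t+\frac1{2q})\le-\ep/2$. This is impossible, because $\varphi_x\to0$ uniformly. \qed

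\subsection{Proof of Theorem \ref{thm3}}
Let $u$ be the global solution with datum $u_0$. By Lemma \ref{apriori} it is uniformly Lipschitz in $(t,x)$.

\emph{Step 1: $u(t)\to\rho$ uniformly.} By Lemma \ref{apriori}(i), $A_R\to\rho$ as $R\to\infty$, uniformly in $(t,x)$. Suppose that $\sup_xu(t,x)$ decreases to a limit $M>\rho$, and note that $M<1$. Let $x_j$ be a maximum point of $u(j,\cdot)$. A subsequence of $u(j+t,x_j+x)$ converges locally uniformly on $\R^2$ to a function $U\le M$ with $U(0,0)=M$.

The characteristics and the first equation of \eqref{chartr}, with $\bar u_x$ given by \eqref{nu}, pass to the limit in integrated form. At any point where $U=M$ we must have $\dot U=0$. Since $f(M)>0$, \eqref{nu} forces $U=M$ on $[x,x+\gamma]$ at that time. So $U(0,x)=M$ for all $x\ge0$, which contradicts the uniform convergence of $A_R$. The infimum is treated in the same way.

\emph{Step 2: the Riccati equation.} For \eqref{lin} we have
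$$
\bar u_{xx}=\frac2{\gamma^2}\big(u(x+\gamma)-u(x)\big)-\frac2\gamma u_x .
$$
Thus \eqref{chartr} becomes $\dot d=Q(t,\alpha,d)$, where
$$
Q=e^{-\bar u}\Big[2d^2+2\Big((1-2u)\bar u_x-\frac{f(u)}\gamma\Big)d+f(u)\Big(\frac{2(u(x+\gamma)-u(x))}{\gamma^2}-\bar u_x^2\Big)\Big]
$$
is evaluated at $x=X(t,\alpha)$. The coefficients are bounded and, by \eqref{nu}, involve no derivative of $u$. In particular,
$$
|Q-2e^{-\rho}d(d-\sigma_*)|\le C\|u(t)-\rho\|_\infty(1+d^2).
$$
Hence for each $\theta\in(0,\sigma_*/4]$ there are $\eta_\theta,c_\theta>0$ such that $\|u(t)-\rho\|_\infty\le\eta_\theta$ implies
\begin{equation}\label{signs}
\begin{aligned}
Q&\ge c_\theta(1+d^2)&&\text{for }d\notin(-\theta,\sigma_*+\theta),\\
Q&\le-c_\theta&&\text{for }d\in[\theta,\sigma_*-\theta].
\end{aligned}
\end{equation}
This implication holds for any solution of \eqref{traffic}, \eqref{lin} in place of $u$. Put $\eta=\eta_{\sigma_*/4}$, and choose $T_0$ with $\|u(t)-\rho\|_\infty\le\eta/2$ for $t\ge T_0$.

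Let $\hat\Omega$ be $\T$, or the one-point compactification of $\R$. In the second case $Q$ extends continuously to $\alpha=\infty$ as $2e^{-\rho}d(d-\sigma_*)$.

\emph{Step 3: definition of $\sigma$.} Let $d(t;\alpha,p)$ solve $\dot d=Q$ with $d(0)=p\in\R$. It is bounded below, since $Q>0$ for large $|d|$. By Step 1 and \eqref{signs}, it blows up in finite time, tends to $0$, or tends to $\sigma_*$.

Blow up occurs exactly when $d$ exceeds a fixed large constant at some time. Convergence to $0$ occurs exactly when $d(t)<\sigma_*/2$ for some $t\ge T_0$. Both conditions are open in $(\alpha,p)$.

For each $\alpha$, at most one solution tends to $\sigma_*$. Indeed, the difference of two such solutions satisfies a homogeneous linear equation whose coefficient tends to $2e^{-\rho}\sigma_*>0$, so it cannot tend to zero unless it vanishes.

Large $p$ leads to blow up. Every $p\le u_0'(\alpha)$ gives a global solution, by comparison with $u_x$, and all but at most one of these tend to $0$. Since $\R$ is connected and solutions are ordered, there is exactly one value $p=\sigma(\alpha)$ with limit $\sigma_*$. Smaller values give the limit $0$, and larger ones blow up. So $\sigma\ge u_0'$, and the openness noted above makes $\sigma$ continuous on $\hat\Omega$. On the line $\sigma(\infty)=\sigma_*$. If $u_0\equiv\rho$, then $\sigma\equiv\sigma_*$.

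\emph{Step 4: nearby data.} Fix $\ep$ and $\ell$, let $L=L(\ell,\gamma)$, and put $d^\pm(t,\alpha)=d(t;\alpha,\sigma(\alpha)\pm\ep)$. By compactness of $\hat\Omega$ there is $T\ge T_0$ such that, for every $\alpha$,
$$
d^-(T,\alpha)<\sigma_*/2,\qquad d^+(\cdot,\alpha)\text{ exceeds }L+1\text{ before time }T .
$$
Let $\Lambda=L+2+\max_{[0,T]\times\hat\Omega}|d^-|$.

Let $w$ be the solution with datum $w_0$, and suppose that $|w_x|\le\Lambda$ on $[0,t]$ for some $t\le T$. By Lemma \ref{stab}, $|w-u|\le C\delta^{2/3}$ on $[0,t]$. By Gronwall's inequality, the characteristics of $w$ and $u$ from the same point differ by $O(\delta^{2/3})$. So do the coefficients of their Riccati equations. All these bounds are uniform in $\alpha$ and $t$.

Suppose that $w_0'\le\sigma-\ep$. Comparison of the two Riccati equations shows that, along the characteristic of $w$ from $\alpha$,
$$
-L\le w_x\le d^-(\cdot,\alpha)+O(\delta^{2/3})\qquad\text{on }[0,t].
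$$
For small $\delta$ this gives $|w_x|\le\Lambda-1$. By continuity $w$ exists on $[0,T]$, with $w_x(T)<3\sigma_*/4$ and $\|w(T)-\rho\|_\infty\le\eta$. The last bound persists by Lemma \ref{apriori}(i). Then \eqref{signs} keeps $w_x$ below $3\sigma_*/4$, so $w$ is global.

Suppose instead that $w_0'(\alpha)\ge\sigma(\alpha)+\ep$ for some $\alpha$. If $w$ were global, we would have $|w_x|\le L$, and the bounds above would hold on $[0,T]$. Compare with $d^+(\cdot,\alpha)$ up to the first time at which $d^+\ge L+1$. For small $\delta$ we find $w_x>L$ at some point, a contradiction.

\emph{Step 5: the two cases.} If $u_0'<\sigma$ on $\Omega$, then $u_0'\le\sigma-2\ep$ for some $\ep>0$, by compactness of $\hat\Omega$. Step 4 shows that $C^1$-close data are subcritical and that $u_x(T)<\sigma_*/2$. Step 1 and \eqref{signs}, with $\theta$ arbitrarily small, then give $\|u_x(t)\|_\infty\to0$.

If $u_0'(\alpha)=\sigma(\alpha)$, then $u_x\to\sigma_*$ along the characteristic from $\alpha$. Since $u$ is global, \eqref{signs} also gives $\limsup_{t\to\infty}\sup_xu_x\le\sigma_*$. Finally, the data
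\begin{equation}\label{bump}
w_0^h(x)=u_0(x)+\ep h\,\chi'\big((x-\alpha)/h\big)
\end{equation}
lie within $C\ep$ of $u_0$ in $C^1$. By Step 4 they are supercritical for small $h$. \qed

\subsection{Proof of Theorem \ref{thm4}}
\emph{Step 1: global solutions have bounded slope.} We use a variant of Seliger's argument \cite{Se}. We claim that for each $B$ there is $\Lambda$ with the following property: if $w$ is a global solution with $|w_0'|\le B$, and $|w|\le B$ on $[0,t_0]$, then $|w_x|<\Lambda$ on $[0,t_0]$.

By the first equation of \eqref{char}, $|w|\le B+1$ up to time $t_0+t_B$, where $t_B>0$ depends only on $B$, $F$ and $K$. On this interval the second equation gives
$$
\dot d\ge c_1d^2-C_1(1+\|w_x\|_\infty),\qquad c_1>0 .
$$
Take $\Lambda>B$ with $c_1\Lambda^2\ge2C_1(1+2\Lambda)$ and $4/(c_1\Lambda)<t_B$. Let $s_k$ be the first time at which $\|w_x\|_\infty=2^k\Lambda$, and suppose that $s_0\le t_0$.

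At time $s_k$ the value $d=-2^k\Lambda$ is excluded, since there $\dot d>0$. So $d=2^k\Lambda$ on some characteristic, and $\dot d\ge c_14^k\Lambda^2/2$ along it until time $s_{k+1}$. By induction, $s_{k+1}-s_k\le2^{1-k}/(c_1\Lambda)$ and $s_k<t_0+t_B$ for all $k$. This contradicts the global existence of $w$.

\emph{Step 2: an unstable characteristic.} Fix $\ep>0$ and put $T=2/(c\ep)$. The Jacobian $J=\partial_\alpha X>0$ of the flow of $u$ satisfies
$$
\dot J=(F_{uu}d+F_{u\bar u}\bar u_x)J,\qquad\int_\T J\,d\alpha=1 .
$$
By Jensen's inequality $\int_\T J^{-2}d\alpha\ge1$. Hence there is $\alpha$ with $\int_0^TJ(t,\alpha)^{-2}dt\ge T$.

Along this characteristic, regard the second equation of \eqref{char} as a Riccati equation with given coefficients. Let $d+y$ be its solution with $y(0)=\ep$. Then $\dot y=-F_{uu}y^2-2(\dot J/J)y$, so that
$$
\frac1{yJ^2}=\frac1\ep+\int_0^t\frac{F_{uu}}{J^2}\,dt' .
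$$
The right side is negative at $t=T$. Therefore $d+y$ tends to $+\infty$ at some time $T_1<T$.

\emph{Step 3: the perturbation.} Define $w_0^h$ by \eqref{bump}. Suppose that the solutions $w^h$ are global along a sequence $h\to0$. Choose $B$ larger than $1+\sup_{[0,T]\times\T}|u|$ and than $\sup_h\|(w_0^h)'\|_\infty$. Step 1, Lemma \ref{stab} and a continuity argument show that $|w^h|\le B$ and $|w^h_x|\le\Lambda$ on $[0,T]$ for small $h$, and that $z=w^h-u\to0$ uniformly there.

It follows that $\bar z$ and $\bar z_x$ tend to zero uniformly. So does $\bar z_{xx}=K'*z_x$, because $K'\in L^1$ and, for every $G\in C_c^\infty$,
$$
\|K'*z_x\|_\infty\le\|K'-G\|_{L^1}\|z_x\|_\infty+\|G'\|_{L^1}\|z\|_\infty .
$$
Thus the characteristic of $w^h$ from $\alpha$, and the coefficients of \eqref{char} along it, converge uniformly to those of $u$. The initial slope on this characteristic is $u_0'(\alpha)+\ep$. Hence $w_x^h$ along it converges to $d+y$ at every time $t<T_1$. This contradicts $|w_x^h|\le\Lambda$.

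So $w_0^h$ is supercritical for small $h$. Since $\|w_0^h-u_0\|_{C^1}\le C\ep$ and $\ep$ is arbitrary, the theorem follows. \qed

\end{document}
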